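# A short proof that a linearly unstable fixed point can be exponentially stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodrigues and Solà-Morales constructed a $C^1$ map of Hilbert space with an exponentially stable fixed point at which the derivative has spectral radius greater than one. We prove their theorem in about a page. Our map is given by one formula, $T(x)=WQ(Q+\|x\|)^{-1}x$, and one product estimate gives the global bound $\|T^n(x)\|\le 2^{-n}\|x\|^{1/2}$ for $n\geq 1$. The same estimate gives an exponentially stable example for differential equations, answering a question of the same authors.

## 1. The theorem and its history

Let $H$ be a real Hilbert space with a given orthonormal basis $(e_i)_{i\ge1}$. A *weighted shift* is an operator $e_i\mapsto w_ie_{i+1}$ with bounded weights $w_i$. Its norm is $\sup_i|w_i|$. We write $\rho$ for the spectral radius, and $f\asymp g$ if $f/g$ stays between two positive constants.

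As in [6], the fixed point $0$ of a map $T$ is *exponentially asymptotically stable* if there is $\lambda<1$ with the following property: for each $\varepsilon>0$ there is $\delta>0$ such that $\|x\|<\delta$ implies $\|T^n(x)\|\le\varepsilon\lambda^n$ for all $n\ge0$.

**Theorem (Rodrigues and Solà-Morales [6]).** *Let $0<c_1<c_2$. There is a Fréchet $C^1$ map $T=W+N:H\to H$, where $W$ is a weighted shift with $\rho(W)>1$ and $N(x)=o(\|x\|)$, such that $0$ is an exponentially asymptotically stable fixed point and, as $x\to0$,*

$$
\Big(\frac1{-\log\|x\|}\Big)^{c_2}<\frac{\|N(x)\|}{\|x\|}<4\Big(\frac1{-\log\|x\|}\Big)^{c_1}.\tag{1}
$$

In [6] the lower bound in (1) is proved for the supremum over each small sphere $\|x\|=r$. It does not hold pointwise for the map constructed there, since $N(re_1)=0$ for small $r$. We prove the theorem under both readings.

**Previous work.** By Henry's theorem [3, Theorem 5.1.5], no such example has $N(x)=O(\|x\|^p)$ with $p>1$. Gallay, Texier and Zumbrun [1] gave Gâteaux differentiable examples of nonlinear stabilization and asked about the Fréchet case. Müller, Schnaubelt and Tomilov [4, §3.1] report an earlier continuous-time example of Slyusarchuk, with a Lipschitz nonlinearity that is $o(\|x\|)$.

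The only proof of the theorem above that I know is the original one. It starts from Kakutani's shift [5, p. 282], which is a norm limit of nilpotent shifts. Infinitely many nilpotent approximations are glued together by cutoff functions on overlapping annuli, and the derivative is estimated case by case. A first-exit argument gives Lyapunov stability. An induction on successive exit times and a chain of majorizing sequences then give exponential decay near $0$. The sequel [7] uses the same gluing to construct an asymptotically stable differential equation with unstable linearization. It asks whether such an equation can be exponentially stable.

**What is new.** We damp the weights with a resolvent instead of switching them off. This removes the cutoffs, the annuli, the nilpotent approximations and both exit-time arguments.

Section 2 is a complete replacement for the proof in [6], with the same operator $W$ and a stability estimate that is now global. Two short supplements go further. Section 3 makes (1) hold pointwise, and Section 4 answers the question from [7].

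From [6] we keep Kakutani's shift, the form $T(x)=A(\|x\|)x$, and the idea of combining a backward bound on the orbit with the periodic recurrence of small weights. No result of the cited works is used in the proofs.

## 2. The proof

Let $d(i)$ be the largest power of $2$ dividing $i$, so that $d=1,2,1,4,1,2,1,8,\dots$ Fix

$$c>0,\qquad M>2^c,\qquad 0<q\le(2M)^{-4},$$

and define

$$We_i=M\,d(i)^{-c}\,e_{i+1},\qquad Qe_i=q^{d(i)}e_i .$$

Thus $W$ is exactly the Kakutani shift $W_\varepsilon$ of [6], for the sequence $\varepsilon_m=M2^{-c(m-1)}\searrow0$. Since $Q\ge0$, the operator $Q+r=Q+rI$ is invertible for $r>0$. Put $T(0)=0$ and

$$\boxed{\,T(x)=WQ\,(Q+\|x\|)^{-1}x\,}\qquad(x\ne0),$$

and let $N=T-W$.

**Theorem 1.**

(a) $\rho(W)\ge M2^{-c}>1$.

(b) $\|T^n(x)\|\le2^{-n}\|x\|^{1/2}$ *for all $x\in H$ and $n\ge1$.*

(c) $\sup_{\|x\|=r}\|N(x)\|/r\asymp(-\log r)^{-c}$ *as $r\to0$.*

(d) *$T$ is $C^1$ on $H$ with bounded derivative, and $DT(0)=W$.*

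Part (b) gives exponential asymptotic stability, with $\lambda=1/2$ and $\delta=\min(1,\varepsilon^2)$. If we choose $c_1<c<c_2$, part (c) gives (1) in the sense of [6].

*Proof.* **(a)** Counting factors of $2$ gives

$$d(1)\cdots d(n)=2^{\lfloor n/2\rfloor+\lfloor n/4\rfloor+\cdots}\le2^n.$$

Hence $\|W^ne_1\|\ge(M2^{-c})^n$, and (a) follows from $\rho(W)=\lim\|W^n\|^{1/n}$.

**(b)** For $r>0$, the operator $A(r)=WQ(Q+r)^{-1}$ is a weighted shift whose $i$-th weight is

$$M\,d(i)^{-c}\,\frac{q^{d(i)}}{q^{d(i)}+r}\ \le\ M\min\Big(1,\frac{q^{d(i)}}r\Big).$$

A product of $n\ge1$ such shifts sends $e_i$ to a multiple of $e_{i+n}$. The coefficient is a product of $n$ weights, one from each of the positions $i,\dots,i+n-1$. One of these positions is divisible by the power of $2$ that lies in $(n/2,n]$, so $d>n/2$ there. Therefore

$$\|A(r_{n-1})\cdots A(r_0)\|\le M^n\min\Big(1,\frac{q^{n/2}}m\Big)\qquad\text{if all }r_j\ge m>0.\tag{2}$$

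Now let $r_j=\|T^j(x)\|$. We may assume $r_n>0$. Since $r_{j+1}\le Mr_j$, we have $r_j\ge M^{-n}r_n$ for $0\le j\le n$. As $T^n(x)=A(r_{n-1})\cdots A(r_0)x$, estimate (2) gives

$$r_n\le M^n\,\frac{q^{n/2}}{M^{-n}r_n}\,r_0\le\frac{4^{-n}r_0}{r_n}.$$

This is (b).

**(c)** We have $N(x)=-B(\|x\|)x$, where $B(r)=W-A(r)=rW(Q+r)^{-1}$ is the shift with weights

$$b_i=M\,d(i)^{-c}\,\frac r{q^{d(i)}+r}.$$

The supremum in (c) is therefore $\|B(r)\|=\sup_i b_i$. Write $r=q^s$ with $s\ge1$. If $d(i)\ge s/2$, then $b_i\le M(s/2)^{-c}$. Otherwise $b_i\le Mq^{s/2}=O(s^{-c})$. For the lower bound, let $i$ be the power of $2$ in $[s,2s)$. Then $b_i\ge\frac M2(2s)^{-c}$. Thus $\|B(r)\|\asymp s^{-c}\asymp(-\log r)^{-c}$.

**(d)** By (c), $DN(0)=0$. The resolvent $(Q+r)^{-1}$ is smooth in $r>0$ in operator norm, so $N$ is smooth away from $0$. Moreover,

$$rB'(r)=rWQ(Q+r)^{-2}=B(r)\,Q(Q+r)^{-1},$$

so $r\|B'(r)\|\le\|B(r)\|$. For $r=\|x\|>0$, the product rule gives

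$$\|DN(x)\|\le\|B(r)\|+r\|B'(r)\|\le2\|B(r)\|.$$

The right side is at most $2M$, and it tends to $0$ as $r\to0$ by (c). ∎

## 3. The pointwise form of (1)

A change of coordinates makes the remainder have the same order of magnitude in every direction, without changing the derivative at $0$.

**Theorem 2.** *Let $0<b<c$. There is a $C^1$ map $\widetilde T=W+\widetilde N$, with the same $W$, such that $\|\widetilde T^n(y)\|\le3\cdot2^{-n}\|y\|^{1/2}$ for all $y\in H$ and $n\ge1$, and*

$$\frac{\|\widetilde N(y)\|}{\|y\|}\asymp(-\log\|y\|)^{-b}\qquad\text{uniformly for small }y\ne0 .$$

Choosing $c_1<b<c<c_2$ gives both inequalities in (1) at every sufficiently small nonzero point.

*Proof.* Let $h(r)=(\log(e+1/r))^{-b}$ for $r>0$, let $h(0)=0$, and put $g(u)=h(\|u\|)u$. We have $0\le h\le1$ and $0\le rh'(r)\le b\,h(r)$. As in (d), it follows that $g$ is $C^1$ with $Dg(0)=0$.

Define $J$ by $Je_{2i}=e_{2i-1}$ and $Je_{2i-1}=0$. Since $J^2=0$, the map $\Phi(x)=x+g(Jx)$ has the inverse $y\mapsto y-g(Jy)$. Both maps are $C^1$, have derivative $I$ at $0$, and at most double the norm. So $\widetilde T=\Phi\circ T\circ\Phi^{-1}$ is $C^1$ with derivative $W$ at $0$, and its decay estimate follows from (b).

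For $y=\Phi(x)$ and $r=\|x\|$ we have

$$\widetilde N(y)=N(x)+g(JT(x))-Wg(Jx).$$

The range of $J$ is the closed span of the odd basis vectors, and $We_{2i-1}=Me_{2i}$. Hence the last two terms are orthogonal. With $\gamma(r)=rh(r)$, we get

$$\|\widetilde N(y)-N(x)\|^2=\gamma(\|JT(x)\|)^2+M^2\gamma(\|Jx\|)^2 .$$

Splitting $x$ into its odd and even coordinates gives

$$\|JT(x)\|=\frac{Mq}{q+r}\,\|x_{\rm odd}\|,\qquad\|Jx\|=\|x_{\rm even}\|.$$

For small $r$, the larger of these two numbers lies in $[r/2,Mr]$. Since $\gamma$ is increasing, it follows that $\|\widetilde N(y)-N(x)\|\asymp r(-\log r)^{-b}$. By (c), $N(x)$ is of smaller order. Finally, $r/2\le\|y\|\le2r$. ∎

## 4. Differential equations

The introduction of [7] asks whether the differential equation constructed there, or a similar one, is exponentially stable. Estimate (2) gives such an equation.

**Theorem 3.** *Put $\theta=1/(4M)$, and take $q$ so small that also $Mq^{\theta/2}\le1/4$. Then $F(x)=T(x)-x$ is a globally Lipschitz $C^1$ vector field, and the spectrum of $DF(0)$ contains the positive number $\rho(W)-1$. Nevertheless, every solution of $x'=F(x)$ satisfies*

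$$\|x(t)\|\le e^{-t/4}\max\big(\|x(0)\|^{1/2},\|x(0)\|\big)\qquad(t\ge0).$$

*Proof.* The regularity follows from (d). For $|\zeta|=1$, the unitary operator $e_k\mapsto\zeta^ke_k$ on the complexification of $H$ conjugates $W$ to $\zeta W$. So the spectrum of $W$ is rotation invariant and contains $\rho(W)$. This proves the claim about $DF(0)=W-I$.

Consider a nonzero solution. By uniqueness, $r(s)=\|x(s)\|$ never vanishes. The function $z(s)=e^sx(s)$ solves $z'=A(r(s))z$, and $\|A(r(s))\|\le M$. Fix $t\ge0$. Gronwall's inequality gives

$$r(s)\ge m:=e^{-Mt}r(t)\qquad(0\le s\le t).$$

Picard iteration for the linear equation satisfied by $z$ gives

$$z(t)=\sum_{n\ge0}\ \int_{0\le s_1\le\dots\le s_n\le t}A(r(s_n))\cdots A(r(s_1))\,x(0)\,ds_1\cdots ds_n .$$

Let $R=\max(1,r(0))$. By (2) and the inequality $\min(1,u)\le u^\theta$, the product of $n$ operators has norm at most $M^n(Rq^{n/2}/m)^\theta$. This also holds for $n=0$, because $m\le R$. The domain of integration has volume $t^n/n!$, so

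$$e^tr(t)\le(R/m)^\theta\exp\big(tMq^{\theta/2}\big)\,r(0)\le R^\theta\,r(t)^{-\theta}\,e^{t/2}\,r(0).$$

Thus $r(t)^{1+\theta}\le e^{-t/2}R^\theta r(0)$. Since $1+\theta\le2$, this gives $r(t)\le e^{-t/4}r(0)^{1/2}$ if $r(0)\le1$, and $r(t)\le e^{-t/4}r(0)$ otherwise. ∎

**Remark.** Throughout, exponential stability is meant in the sense of Section 1 or its continuous-time analogue. The stronger bound $\|T^n(x)\|\le C\lambda^n\|x\|$ near $0$ is impossible in any example of this kind, because differentiating at $0$ would give $\rho(W)\le\lambda<1$. See [2] for this distinction.
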